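\documentclass[reqno,english]{smfart}
\usepackage[english]{babel}
\usepackage{amssymb,smfthm}
\NumberTheoremsIn{subsection}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ini}{in}
\newcommand{\CaD}{\mathcal D}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\kg}{\mathfrak g}
\newcommand{\kh}{\mathfrak h}
\newcommand{\km}{\mathfrak m}
\newcommand{\kq}{\mathfrak q}
\newcommand{\kz}{\mathfrak z}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{Initial ideals and tame $\mathcal D$-modules on reductive Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{Id\'eaux initiaux et $\mathcal D$-modules sur les alg\`ebres de Lie r\'eductives}

\begin{document}
\frontmatter
\begin{abstract}
Laurent proved that the $\CaD$-modules of Harish-Chandra type on a reductive Lie algebra are
holonomic and conic-tame. We give a short proof, based on one initial ideal at each point. It
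uses neither the Harish-Chandra homomorphism nor the theorems of Levasseur and Stafford.
\end{abstract}
\begin{altabstract}
Laurent a montr\'e que les $\CaD$-modules de type Harish-Chandra sur une alg\`ebre de Lie
r\'eductive sont holonomes et \emph{conic-tame}. Nous en donnons une preuve courte, fond\'ee sur un
id\'eal initial en chaque point. Elle n'utilise ni l'homomorphisme de Harish-Chandra ni les
th\'eor\`emes de Levasseur et Stafford.
\end{altabstract}
\keywords{D-modules, b-function, initial ideal, Slodowy slice}
\subjclass{14F10, 17B20, 22E30}
\maketitle
\mainmatter

\section*{Introduction}

Consider a distribution on a real semisimple Lie group which is fixed by conjugation and on which
the bi-invariant differential operators act by scalars. Harish-Chandra showed that it is a locally
integrable function \cite{HC3}. Hotta and Kashiwara \cite{HK} studied the corresponding equations
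on the complex Lie algebra $\kg$ as a holonomic $\CaD$-module.

Galina and Laurent \cite{GL} traced integrability back to a lower bound on the roots of certain
$b$-functions, and called \emph{tame} the modules which satisfy it. Working in the analytic
category, they established this bound for the Hotta-Kashiwara modules, which are defined by
invariant operators with constant coefficients. Laurent \cite{L} then proved it in the algebraic
category for the larger class of modules of (H-C)-type, where the operators may have arbitrary
invariant lower order terms. His proof uses the Harish-Chandra homomorphism, a theorem on inverse
images of $V$-filtered holonomic modules, and a comparison with an inverse image from the adjoint
quotient. That comparison depends on work of Levasseur and Stafford, see \cite{LS} and
\cite[\S2.5]{L}.

The purpose of this paper is to prove Laurent's theorem without these tools. To a point $x=s+e$ of
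$\kg$ we attach a linear vector field $\xi$ which vanishes at $x$. Its eigenvalues may have either
sign, and they grade the differential operators. For this grading, the initial ideal of a system of
(H-C)-type contains the homogeneous Hotta-Kashiwara system of the derived algebra of $\kg^s$. As
$\xi$ restricts to the weighted Euler field of a transversal slice at $x$, this gives the
$b$-function along the stratum of $x$. A single computation (lemma \ref{lem:key}) thus takes care
of the semisimple part of $x$, its nilpotent part and the lower order terms. There is no separate
reduction to a centralizer, such as \cite[\S3.3]{GL2}, and no induction on the dimension of $\kg$.

This use of $\xi$ is our contribution; the other ingredients are known. The homogeneous system is
handled in proposition \ref{prop:fourier} by a Fourier transform. This is the central idea of
\cite{GL}, and the estimate on the nilpotent cone behind it goes back to Harish-Chandra, see
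\cite{HC2} and \cite[Part I, \S5]{V}. For the slices see \cite{Sl}. At a nilpotent point of a
semisimple algebra, $\xi$ defines the Kazhdan grading \cite{GG}. Initial ideals and $b$-functions
for weights of any sign are used in \cite{SST}. We prove what we need from these sources: the
proof of the theorem assumes only the structure theory of reductive Lie algebras and the basic
properties of $\CaD$-modules. In a last subsection, which the theorem does not require, we recover
the integrality of the roots found in \cite{L}.

\section{Weights and $b$-functions.}

After fixing the definitions, we prove three elementary statements on differential operators. Lie
algebras play no role in this section.

\subsection{Tame $\CaD$-modules.}

The base field $k$ is algebraically closed of characteristic $0$; for holomorphic coefficients see
remark \ref{rem:an}. Let $X$ be a smooth variety, $Y$ a smooth locally closed subvariety of
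codimension $r>0$, and $x\in Y$. A \textsl{weighted chart} along $Y$ at $x$ consists of:
\begin{itemize}
\item an \'etale map $\nu:(X',x')\to(X,x)$;
\item equations $t_1,\dots,t_r$ of $\nu^{-1}(Y)$ with independent differentials;
\item positive integers $m_1,\dots,m_r$, whose sum is denoted by $|m|$;
\item a vector field $\eta$ on $X'$, vanishing on $\{t=0\}$, with $\eta(t_i)=m_it_i$.
\end{itemize}
We shrink $X'$ around $x'$ whenever necessary. Let $V_j\CO_{X'}$ be the ideal generated by the
$t^\alpha$ with $\scal m\alpha\ge-j$, and let $V_j\CaD_{X'}$ consist of the operators which send
$V_i\CO_{X'}$ into $V_{i+j}\CO_{X'}$ for all $i$. If $u$ is a section of a $\CaD_X$-module $\CM$,
we write $\nu^*u$ for the section $1\otimes u$ of the inverse image $\nu^*\CM$.

\begin{defi}
A nonzero polynomial $b$ is a \textsl{quasi-$b$-function} for $u$ in this chart if
$(b(\eta)+Q)\nu^*u=0$ for some $Q\in V_{-1}\CaD_{X'}$. It is \textsl{tame} if its roots are
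rational numbers $>-|m|$.
\end{defi}

The \textsl{singular support} of a coherent module $\CM$ is the set of points over which its
characteristic variety $Ch(\CM)$ contains a nonzero covector.

\begin{defi}
A holonomic module $\CM=\CaD_Xu$ is \textsl{conic-tame} if $X$ has a stratification by smooth
subvarieties with the following properties. Their conormal bundles cover $Ch(\CM)$. At each point of
a non-open stratum there is a weighted chart along this stratum, in which $u$ has a tame
quasi-$b$-function and the inverse image of the singular support is invariant under $\eta$.
\end{defi}

These are the notions of \cite[\S\S1.2--1.3]{L}. We write the equation on the \'etale chart, which
is where it is constructed in \cite[\S2.4]{L}. Open strata carry no condition, as in
\cite[\S1.5]{GL}. The $m_i$ can be made relatively prime by dividing $m$, $\eta$ and the roots of
$b$ by the same integer; this changes neither $V_{-1}\CaD_{X'}$ nor tameness.

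\subsection{Support and restriction.}

The first lemma is a weighted form of the computation which proves Kashiwara's equivalence.

\begin{lemm}\label{lem:support}
Assume that $\eta=\sum m_it_iD_{t_i}$ in a coordinate system containing the $t_i$. Let $v$ be a germ
at $x'$ of a section of a coherent $\CaD_{X'}$-module, with support in $\{t=0\}$. Then
$c(\eta)v=0$ for a nonzero polynomial $c$ whose roots are integers $\le-|m|$.
\end{lemm}

\begin{proof}
There is an integer $N\ge0$ such that $t^\alpha v=0$ when $\scal m\alpha>N$. As
$\eta+|m|=\sum m_iD_{t_i}t_i$, we have
$$t^\alpha(\eta+|m|+N)v=\Big(\sum m_iD_{t_i}t_i+N-\scal m\alpha\Big)t^\alpha v,$$
and this vanishes when $\scal m\alpha>N-1$. By descending induction,
$\prod_{j=0}^N(\eta+|m|+j)v=0$.
\end{proof}

\begin{lemm}\label{lem:product}
Let $A$ and $\Sigma$ be smooth varieties. Take germs at a point $(a_0,x)$ of $A\times\Sigma$, and
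let $I$ be the ideal of $\{a_0\}\times\Sigma$. Let $M=\CaD_{A\times\Sigma}u$ be a module whose
generator is annihilated by the vector fields of $A$. If $B\in\CaD_\Sigma$ and $Bu\in IM$, then
$Bu=0$.
\end{lemm}

\begin{proof}
Let $(a_i)$ be coordinates on $A$ centered at $a_0$, and $M_j$ the set of all $Pu$ with $P$ of order
$\le j$. This is a finitely generated module over the local ring. It is stable under the $D_{a_i}$,
because $D_{a_i}Pu=[D_{a_i},P]u$. Hence $\varepsilon=\sum a_iD_{a_i}$ acts on $I^pM_j/I^{p+1}M_j$ as
multiplication by $p$. Now $Bu\in IM_j$ for some $j$, and $\varepsilon Bu=B\varepsilon u=0$. So $Bu$
lies in $I^pM_j$ for every $p$, and it is zero by Krull's intersection theorem.
\end{proof}

\subsection{Initial ideals.}\label{sec:ini}

Let $D$ be the ring of germs of differential operators at the origin of $k^n$, and let
$$\xi=\sum\omega_ix_iD_{x_i}$$
where the $\omega_i$ are integers \emph{of any sign}. An operator $P$ with polynomial coefficients
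has \textsl{weight} $c$ if $[\xi,P]=cP$; thus $x^\alpha D_x^\beta$ has weight
$\scal\omega{\alpha-\beta}$. Let $W^c\subset D$ be the set of operators whose Taylor expansion
contains only monomials of weight $\ge c$. The Leibniz rule gives $W^cW^{c'}\subset W^{c+c'}$. If a
function belongs to $W^0$ and does not vanish at the origin, the geometric series shows that its
inverse belongs to $W^0$.

For a left ideal $J$ of $D$ we set
$$\ini(J)=\bigoplus_c\,\{\,P\text{ polynomial of weight }c\mid P\in J+W^{c+1}\,\}.$$
This is a left ideal of the Weyl algebra.

Split the coordinates into two groups $(y,w)$. Let $\Sigma=\{w=0\}$, let $\eta$ be the restriction of
$\xi$ to $\Sigma$, and let $\mu_j$ be the weight of $D_{w_j}$.

\begin{prop}\label{prop:restr}
Assume that there are vector fields $\zeta_j\in J\cap W^{\mu_j}$, one for each $w_j$, such that the
matrix $(\zeta_j(w_i))$ is invertible at the origin. If $b$ is a polynomial with $b(\xi)\in\ini(J)$,
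there is an operator $Q(y,D_y)\in W^1$ such that
$$b(\eta)+Q\in J+\sum w_jD.$$
\end{prop}

\begin{proof}
The entry $\zeta_j(w_i)$ is in $W^{\mu_j-\mu_i}$. Hence its cofactor is in $W^{\mu_i-\mu_j}$, while
the determinant and its inverse are in $W^0$. By Cramer's rule, $J$ contains vector fields
$D_{w_j}-Z_j$, where $Z_j\in W^{\mu_j}$ involves only the derivations $D_y$.

As $b(\xi)$ has weight $0$, there is some $R\in W^1$ with $b(\xi)+R\in J$. Write
$R=R_0+\sum R_jD_{w_j}$, where $R_0\in W^1$ is free of $D_w$ and $R_j\in W^{1-\mu_j}$ has lower degree
in $D_w$ than $R$. The operator $R_0+\sum R_jZ_j$ is in $W^1$ and is congruent to $R$ modulo $J$. Its
degree in $D_w$ is lower than that of $R$, unless $R=R_0$. After finitely many steps we may
therefore assume that $R=R(y,w,D_y)$. Take $Q=R(y,0,D_y)$. Both $R-Q$ and $b(\xi)-b(\eta)$ belong to
$\sum w_jD$.
\end{proof}

\section{Reductive Lie algebras.}

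\subsection{Statement of the main theorem.}

Let $\kg$ be the Lie algebra of a connected reductive group $G$. A non-degenerate invariant
symmetric form identifies $\kg^*$ with $\kg$. An element $p$ of $S(\kg)$ is then a polynomial function
on $\kg$, and it also defines an operator $p(D)$ with constant coefficients. For $a\in\kg$, we write
$D_a$ for the constant vector field $a$ and $\tau(a)$ for the vector field $y\mapsto[y,a]$. We have
$$[\tau(a),\tau(a')]=\tau([a,a']),\qquad[\tau(a),D_{a'}]=D_{[a,a']}.$$
Let $S_+(\kg)^G$ be the set of invariant polynomials without constant term. Its zero set is the
nilpotent cone, which lies in $[\kg,\kg]$.

\begin{defi}
Let $F$ be a sheaf of $G$-invariant differential operators on $\kg$ whose set of principal symbols
contains a power of $S_+(\kg)^G$. Let $\CI_F$ be the left ideal generated by $F$ and $\tau(\kg)$,
understood as in \cite{L} to be coherent. The module $\CM_F=\CaD_\kg/\CI_F$, with the class of $1$ as
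generator, is said to be of \textsl{(H-C)-type}.
\end{defi}

The following result is \cite[Theorem 2.1.2]{L}.

\begin{theo}\label{thm:main}
For every such $F$, the module $\CM_F$ is holonomic and conic-tame.
\end{theo}

In what follows, $\CM=\CaD_\kg u$ is any coherent module whose generator is annihilated by $F$ and
$\tau(\kg)$. We fix finitely many homogeneous $p_i\in S_+(\kg)^G$ which are symbols of operators of
$F$ and whose common zeros form the nilpotent cone. High powers of homogeneous generators of
$S(\kg)^G$ will do.

\subsection{Strata and slices.}\label{sec:slices}

Let $x=s+e$ be the Jordan decomposition of a point of $\kg$. Let $\kz$ be the center of the
centralizer $\kg^s$, let $\kq=[\kg^s,\kg^s]$ and $\km=[s,\kg]$. The decomposition
$$\kg=\kz\oplus\kq\oplus\km$$
is orthogonal and stable under $\ad\kg^s$. We have $s\in\kz$ and $e\in\kq$, and $\ad x$ is invertible
on $\km$. We denote by $d$ the dimension of the semisimple algebra $\kq$ and by $l$ its rank.

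The \textsl{stratum} of $x$ is its decomposition class
$$S=G.(\kz'+e),\qquad\kz'=\{\,z\in\kz\mid\kg^z=\kg^s\,\}.$$
These are the strata used in \cite{GL} and \cite{L}. The following facts are classical
\cite{BK}, \cite{Br}. The strata form a finite partition of $\kg$. The stratum $S$ is smooth,
irreducible and locally closed, of dimension $\dim\kz+\dim G.x$, and its closure is a union of
strata. It is open exactly when $\kq=0$. If $\kg$ is semisimple, the nilpotent orbits are strata.

Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\kq$, with $h=f=0$ if $e=0$. Under this triple, $\kq$
is a sum of irreducible modules of dimensions $\lambda_1+1,\dots,\lambda_r+1$. The eigenvalues of
$\ad h$ on $\kq^f$ are the $-\lambda_i$, we have $r=\dim\kq^f\ge l$, and
\begin{equation}\label{eq:split}
\kg=(\kz\oplus\kq^f)\oplus[x,\kg],\qquad[x,\kg]=[e,\kq]\oplus\km.
\end{equation}
Let $\Sigma=x+\kz+\kq^f$. Let $A$ be a smooth locally closed subvariety of $G$ through $1$ whose
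tangent space at $1$ is a complement of $\kg^x$. By \eqref{eq:split}, the map $\nu(g,y)=g.y$ is
\'etale on a neighborhood $X'$ of $x'=(1,x)$ in $A\times\Sigma$. We take $X'$ so small that $\ad y$
is invertible on $\km$ for all $(g,y)\in X'$.

Let $E_\kq$ and $E_\km$ be the Euler fields of the summands $\kq$ and $\km$. We define
\begin{equation}\label{eq:xi}
\theta=E_\kq+E_\km,\qquad\xi=2\theta+\tau(h).
\end{equation}
As a linear map, $\xi$ is $0$ on $\kz$ and $2-\ad h$ on $\kq\oplus\km$. It is diagonalizable with
integer eigenvalues and preserves the summands in \eqref{eq:split}. It vanishes at $x$, since
$[h,e]=2e$. In affine coordinates centered at $x$ it therefore has the form of \S\ref{sec:ini}, and it
is tangent to $\Sigma$. If $t_1,\dots,t_r$ are the coordinates in an eigenbasis of $\kq^f$, its
restriction to $\Sigma$ is
\begin{equation}\label{eq:eta}
\eta=\sum m_it_iD_{t_i},\qquad m_i=\lambda_i+2,\qquad|m|=d+r.
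\end{equation}
We also regard $\eta$ as a vector field on $X'$.

\begin{lemm}\label{lem:chart}
Near $x'$ we have $\nu^{-1}(S)=\{t=0\}$. The field $\eta$ is tangent to the inverse image of every
stratum.
\end{lemm}

\begin{proof}
Near $x'$, the set $\{t=0\}$ is $A\times(\kz'+e)$. It is contained in $\nu^{-1}(S)$, and both are
smooth of the same dimension. This proves the first assertion.

Let $(g,z+y)\in X'$ with $z\in\kz$ and $y\in\kq$, and let $y=y_s+y_n$ be the Jordan decomposition.
The trajectory of $\eta$ through this point is $\lambda\mapsto(g,z+\lambda^{2-\ad h}y)$, and its
image under $\nu$ is conjugate to $z+\lambda^2y$. While the trajectory stays in $X'$, the semisimple
part $z+\lambda^2y_s$ acts invertibly on $\km$, so its centralizer is $\kz\oplus\kq^{y_s}$. In this
centralizer, the nilpotent part $\lambda^2y_n$ is conjugate to $y_n$. Hence the stratum does not
depend on $\lambda$.
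\end{proof}

Thus $(\nu,t,m,\eta)$ is a weighted chart along $S$ if $S$ is not open. The next lemma is
essentially in \cite{HK}.

\begin{lemm}\label{lem:hol}
The conormal bundles of the strata cover $Ch(\CM)$, and $\CM$ is holonomic. Its support and its
singular support are unions of closures of strata.
\end{lemm}

\begin{proof}
Let $(x,y)\in Ch(\CM)$. The symbols of $\tau(\kg)$ show that $y$ is orthogonal to $[x,\kg]$, so that
$y\in\kg^x\subset\kg^s$. The symbols $p_i$ show that $y$ is nilpotent, so $y\in\kq$ and $y$ is
orthogonal to $\kz$. By lemma \ref{lem:chart}, $T_xS=\kz\oplus[x,\kg]$. Hence $(x,y)$ is conormal to
$S$, and $\CM$ is holonomic. Every irreducible component of $Ch(\CM)$ has dimension at least
$\dim\kg$ \cite[\S2.3]{HTT}, so it is the closure of the conormal bundle of a stratum. The last
assertion follows by projection to $\kg$.
\end{proof}

\subsection{The homogeneous system.}

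Here $\kq$ is any nonzero semisimple Lie algebra, of dimension $d$ and rank $l$. Its Euler field is
$E_\kq$ and its adjoint vector fields are the $\tau_\kq(a)$. The method is that of \cite{GL}.

\begin{prop}\label{prop:fourier}
Let $q_i\in S(\kq)$ be polynomials whose common zeros are nilpotent. The left ideal $J_0$ of the Weyl
algebra of $\kq$ generated by $\tau_\kq(\kq)$ and the $q_i(D)$ contains $b(2E_\kq)$, for a nonzero
polynomial $b$ whose roots are integers $\ge l-d$.
\end{prop}

\begin{proof}
Let $v_0$ be the class of $1$ in the quotient of $\CaD_\kq$ by the left ideal generated by
$\tau_\kq(\kq)$ and the \emph{functions} $q_i$. Among the nonzero polynomials $c$ whose roots are
integers $\le-(d+l)$, choose one for which the support of $v=c(2E_\kq)v_0$ is minimal. We claim that
$v=0$.

As $E_\kq$ commutes with $\tau_\kq(\kq)$, the section $v$ is annihilated by $\tau_\kq(\kq)$. So the
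ideal of functions which annihilate $v$ is stable under $\tau_\kq(\kq)$, and the support of $v$ is a
finite union of nilpotent orbits. Suppose that it is not empty. Take a point $e$ whose orbit is open
in it, and the chart of \S\ref{sec:slices} for the algebra $\kq$ at $e$. Near $x'$, the section
$\nu^*v$ is supported by $\{t=0\}$. By lemma \ref{lem:support}, $c_1(\eta)\nu^*v=0$, where the roots
of $c_1$ are integers $\le-(d+r)\le-(d+l)$.

The differential of $\nu$ sends the value of $\eta$ at $(g,y)$ to $2g.y+[g.y,g.h]$. Hence
$\eta\,\nu^*v'=\nu^*(2E_\kq v')$ for every section $v'$ annihilated by $\tau_\kq(\kq)$. It follows
that $\nu^*(c_1(2E_\kq)v)$ vanishes near $x'$. As $\nu$ is \'etale, $c_1(2E_\kq)v$ vanishes near $e$.
This contradicts the choice of $c$, and the claim is proved.

In orthonormal coordinates, apply the automorphism $y_j\mapsto D_{y_j}$, $D_{y_j}\mapsto-y_j$ of the
Weyl algebra. It fixes each $\tau_\kq(a)$, because $\ad a$ is antisymmetric. It sends $q_i$ to
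$q_i(D)$ and $E_\kq$ to $-E_\kq-d$. So we may take $b(T)=c(-T-2d)$.
\end{proof}

\subsection{Proof of the main theorem.}

Let $x$ be a point of a non-open stratum, with the notation of \S\ref{sec:slices}. Let $J$ be the
annihilator of the germ of $u$ at $x$. Weights, $W^c$ and $\ini(J)$ are taken at $x$ with respect to
the field $\xi$ of \eqref{eq:xi}. We view the Weyl algebra of $\kq$ as a subalgebra of that of
$\kg=\kz\oplus\kq\oplus\km$. Let $q_i$ be the restriction of $p_i$ to $\kq$, that is, its component in
$S(\kq)$. The common zeros of the $q_i$ are the nilpotent elements of $\kq$.

\begin{lemm}\label{lem:key}
The ideal $\ini(J)$ contains $D_a$ for $a\in\km$, the fields $\tau(a)$ and $\tau_\kq(a)$ for
$a\in\kq$, and the operators $q_i(D)$.
\end{lemm}

\begin{proof}
We say that a polynomial operator $P$ has \textsl{degree} $n$ if $[\theta,P]=nP$. As $\theta$
commutes with $\tau(h)$, formula \eqref{eq:xi} gives the following rule: if $[\tau(h),P]=jP$, the
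component of degree $n$ of $P$ has weight $2n+j$.

a) The space $\km$ has a basis of common eigenvectors for $\kz$ and $h$. Let $a$ be one of them, with
$[z,a]=\alpha(z)a$ for $z\in\kz$ and $[h,a]=ja$. For $y\in\kq\oplus\km$, the value of $\tau(a)$ at
$z+y$ is $\alpha(z)a+[y,a]$. The first term has degree $-1$, and the components of the second have
degree $\ge0$. Thus $D_a$ has weight $j-2$ and
$$\tau(a)\in\alpha(z)D_a+W^j.$$
The function $\alpha(z)$ has weight $0$, and its value at $x$ is $\alpha(s)\ne0$. Dividing by it, we
get $D_a\in\ini(J)$.

b) Let $a\in\kq$ with $[h,a]=ja$. Then $\tau(a)$ has degree $0$, hence weight $j$, and so it belongs
to $\ini(J)$. The field $\tau(a)-\tau_\kq(a)$ takes its values in $\km$, so it belongs to $\ini(J)$
by a).

c) Let $P$ be a germ of $F$ at $x$ with symbol $p_i$, and let $n$ be its order. The least common
denominator $\delta$ of the coefficients of $P$ does not vanish at $x$. As $P$ is invariant, $\delta$
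is semi-invariant, hence invariant because the adjoint group is semisimple. So
$$P=p_i(D)+\delta^{-1}P',$$
where $P'$ is an invariant polynomial operator of order $\le n-1$. The components of $P'$ have degree
$\ge1-n$ and those of $\delta$ have degree $\ge0$. By the rule, $P'\in W^{2-2n}$ and $\delta\in W^0$,
whence $\delta^{-1}P'\in W^{2-2n}$.

Let $p_i'$ be the component of $p_i$ in $S(\kq\oplus\km)$. By the rule again, $p_i'(D)$ has weight
$-2n$ and $p_i(D)-p_i'(D)\in W^{2-2n}$. Therefore $p_i'(D)\in\ini(J)$. Finally
$p_i'-q_i\in S(\kg)\km$, so $q_i(D)\in\ini(J)$ by a).
\end{proof}

\begin{prop}\label{prop:b}
Let $J_0$ be the ideal of proposition \ref{prop:fourier} for these $q_i$. Every nonzero polynomial
$b$ with $b(2E_\kq)\in J_0$ is a quasi-$b$-function for $u$ in the chart $(\nu,t,m,\eta)$.
\end{prop}

\begin{proof}
By lemma \ref{lem:key}, $\ini(J)$ contains $b(2E_\kq)$. It also contains
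$\xi-2E_\kq=2E_\km+\tau(h)$, which commutes with $E_\kq$. Hence $b(\xi)\in\ini(J)$.

We apply proposition \ref{prop:restr} to $\Sigma$. For the $w_j$ we take the coordinates in a basis
of $[x,\kg]=\km\oplus[e,\kq]$ made of two kinds of vectors: the vectors $a$ of part a) above, and the
vectors $[e,a]$, where $a$ runs over an $\ad h$-eigenbasis of an $\ad h$-stable complement of $\kq^e$
in $\kq$. In both cases we take $\zeta_j=\tau(a)$. Parts a) and b) show that $\zeta_j\in W^{\mu_j}$;
in the second case, $\tau(a)$ and $D_{[e,a]}$ have the same weight. These elements $a$ form a basis of
a complement of $\kg^x$, so the values $[x,a]$ of the $\zeta_j$ at $x$ form a basis of $[x,\kg]$. Thus
$(\zeta_j(w_i))$ is invertible at $x$.

We obtain an operator $Q\in W^1$ on $\Sigma$ such that $b(\eta)+Q$ annihilates the class of $u$ in
$\CM/\sum w_j\CM$, the inverse image of $\CM$ on $\Sigma$. As $\nu(1,y)=y$, this $\CaD_\Sigma$-module
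is also the inverse image of $\nu^*\CM$ on $\{1\}\times\Sigma$. The vector fields of $A$ annihilate
$\nu^*u$, since they are $\CO_{X'}$-linear combinations of the lifts of the fields of $\tau(\kg)$. So
lemma \ref{lem:product} gives
$$(b(\eta)+Q)\,\nu^*u=0.$$
On $\Sigma$, the coordinates $z$ of $\kz$ have weight $0$ and $t_i$ has weight $m_i$. As $Q\in W^1$,
the Taylor series of its coefficient of $D_z^\gamma D_t^\beta$ lies in the ideal generated by the
$t^\alpha$ with $\scal m\alpha>\scal m\beta$. By faithful flatness of completion, so does the
coefficient itself. Hence $Q\in V_{-1}\CaD_{X'}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
By lemma \ref{lem:hol}, $\CM_F$ is holonomic and the conormal bundles of the strata cover its
characteristic variety. Along a non-open stratum, propositions \ref{prop:fourier} and \ref{prop:b}
give a quasi-$b$-function whose roots are at least $l-d$. It can be taken the same at all points of
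the stratum, since their algebras $\kq$ are conjugate. It is tame because, by \eqref{eq:eta},
$$l-d>-(d+r)=-|m|.$$
The singular support is a union of closures of strata, so its inverse image is invariant under $\eta$
by lemma \ref{lem:chart}.
\end{proof}

\begin{rema}\label{rem:an}
Let $k=\mathbb C$. The theorem also holds if $F$ has holomorphic coefficients, on $\kg$ or on a
$G$-stable open set which contains the semisimple parts of its points. This covers the operators
which come from the group through the exponential map. Only the use of $\delta$ in lemma
\ref{lem:key} has to be replaced. The coherent ideal $\CI_F$ is stable under brackets with
$\tau(\kg)$, hence under $G$. So we may replace $x$ by its conjugate $s+\lambda^2e$ with $\lambda$
small, and use operators $P$ whose Taylor series at $s$ converge near $x$. Both $\theta$ and $\tau(h)$
vanish at $s$, so the rule on weights applies to these series term by term. It gives
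$P-p_i(D)\in W^{2-2n}$, as before.
\end{rema}

\subsection{Integrality of the roots.}

In the normalization of \cite{L}, the Euler field is $\eta/2$. We have then found the total weight
$(d+r)/2$ and the lower bound $-(d-l)/2$ for the roots, as in \cite[\S2.4]{L}. It is also shown there
that the roots can be taken to be integers. By proposition \ref{prop:b}, this is a consequence of the
statement below.

Its proof uses one more classical result, Harish-Chandra's formula \cite{HC1}. Let $\kh$ be a Cartan
subalgebra of $\kq$, and $\pi$ the product of the positive roots, which has degree $\rho=(d-l)/2$. If
$q\in S(\kq)$ is invariant and $\phi$ is a power series at a regular point of $\kh$, annihilated by
$\tau_\kq(\kq)$, then
$$\pi\cdot(q(D)\phi)|_\kh=(q|_\kh)(D)(\pi\,\phi|_\kh).$$

\begin{prop}
Let $q_i$ and $J_0$ be as in proposition \ref{prop:b}, and let $N$ be the top degree of the finite
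dimensional graded algebra $S(\kh)/(q_i|_\kh)$. Then $J_0$ contains
$B=\prod_{j=0}^N(E_\kq+\rho-j)$.
\end{prop}

\begin{proof}
Let $v$ be the class of $B$ in $\CM_0=\CaD_\kq/\CaD_\kq J_0$. By the Nullstellensatz, $\CM_0$ is of
(H-C)-type. The generators of $J_0$ are homogeneous for $E_\kq$, so they annihilate $v$, and the
preceding results apply to $\CaD_\kq v$.

On the open stratum, $\CM_0$ is a vector bundle with an integrable connection. Let $\phi$ be a formal
solution at a regular point of $\kh$. By Harish-Chandra's formula, $\pi\,\phi|_\kh$ is a polynomial of
degree $\le N$. So the invariant series $B\phi$ vanishes on $\kh$, hence is zero. It follows that $v$
vanishes on the open stratum.

If $v\ne0$, take a point of a stratum which is open in the support of $v$. In the chart at this point,
$\nu^*v$ is annihilated by $b(\eta)+Q$ with $b$ tame, and by an operator $c(\eta)$ as in lemma
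\ref{lem:support}. As $b$ and $c$ are coprime, $\nu^*v=Q'\nu^*v$ for some $Q'\in V_{-1}\CaD_{X'}$. But
$Q'^j$ belongs to $V_{-j}\CaD_{X'}\subset\CaD_{X'}\cdot V_{-j}\CO_{X'}$, which annihilates $\nu^*v$ for
large $j$. So $\nu^*v=0$, a contradiction.
\end{proof}

\backmatter
\end{document}
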